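\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MKK}{M_{\rm KK}}

\title{\bf Lifting the Kaluza-Klein Gravitons of a Confining Theory:\\ Supersymmetric Multi-Parameter TsT Solutions\\ in type IIB Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the six-parameter family of Poincar\'e-invariant TsT deformations of the soliton dual to ${\cal N}=4$ Super Yang-Mills on a twisted circle. A three-parameter subfamily, which mixes beta and dipole deformations, keeps all four supercharges. We prove that it separates scales in the spin-two spectrum within classical supergravity. Along almost every ray with $0<\gamma_1<\gamma_2<\gamma_3$, the lightest spin-two state carrying circle momentum or flavour charge has $M^2=Q^2(4\gamma_2+O(1))$, where $Q$ is the confinement scale. The neutral spin-two spectrum and the string tension do not change at all. No member of the six-parameter family improves on this square-root growth, and the one-parameter deformations studied so far give no separation. The same growth holds for the supersymmetric three-charge solitons.
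\end{abstract}

\section{Introduction and general idea}

Many holographic models of confinement come from compactifying the theory on a stack of branes \cite{Witten,MN}. Their Kaluza-Klein (KK) modes are typically as light as the glueballs, so the lower-dimensional dynamics is hard to isolate. Rotating branes make the modes on the circle heavy but not those on the sphere, and they break supersymmetry (SUSY) \cite{CORT,RS}. A large theta angle also separates the circle modes from the glueballs in a non-SUSY model \cite{DLR}.

G\"ursoy and Nunez \cite{GN} proposed to attack the problem with the TsT transformation (T-duality, shift, T-duality) of Lunin and Maldacena \cite{LM}. They argued that it acts only on the KK sector and raises its masses. Semiclassical strings support this expectation \cite{BDR}, while simple dipole field theories show mass shifts of either sign \cite{LMo}.

A convenient testing ground is the soliton of Anabal\'on and Ross \cite{AR}. It is dual to ${\cal N}=4$ SYM on a circle with an R-symmetry twist, whose classically massless fields form a 3d ${\cal N}=2$ vector multiplet \cite{KS,CK}. Castellani and Nunez \cite{CN} built a SUSY beta deformation and a non-SUSY dipole deformation of this soliton. They regarded a hierarchy as out of reach of supergravity, and used the deformation parameter to detect KK contributions to observables. Their analysis was extended to $T^{1,1}$ in \cite{Cas}. Hammond and Itsios \cite{HI} extended it to four one-parameter deformations of the soliton of \cite{ANO}, which is itself part of the three-charge family of \cite{ANNOS}.

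In this work we pass from detecting the KK modes to lifting them. Call a state \emph{KK-charged} if it carries momentum on the twisted circle or one of the two abelian flavour charges. Let $\MKK$ be the mass of the lightest KK-charged spin-two state, minimised over all charges and harmonics. Our results are the following.
\begin{itemize}
\item There is a smooth family of deformations with four supercharges and three parameters $\gamma_i$. Throughout it, the string tension and all spin-two masses without KK charge are those of the seed. The lightest of these masses obeys $12Q^2\le M_0^2\le\frac{66}{5}Q^2$.
\item Put $\gamma=s\hat\gamma$ with $0<\hat\gamma_1<\hat\gamma_2<\hat\gamma_3$. For almost every $\hat\gamma$ and all large enough $s$,
\begin{equation}\label{main}
4\gamma_2-9\;\le\;\frac{\MKK^2}{Q^2}\;\le\;4\gamma_2+14+\frac{6(\gamma_1+\gamma_2)+33}{\gamma_2-\gamma_1}\,.
\end{equation}
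For $\hat\gamma=(1,\sqrt2,20)$ this holds for every $s>0$. Thus $\MKK/M_0$ diverges like $\sqrt s$. The curvature is $O(s^2)$ everywhere in $AdS$ units, so it is small in string units at large 't Hooft coupling.
\item The power $\sqrt s$ is optimal among all TsT deformations along the four circles of the seed, with or without SUSY.
\item The same growth, and its optimality, hold for every smooth SUSY soliton of \cite{ANNOS}.
\end{itemize}
These statements concern spin two. Section \ref{closing} explains why we do not expect all states of lower spin to be lifted.

The idea is that a TsT transformation gives each mode a non-negative potential, quadratic in its charges. For the beta deformation, such a term in the wave equation is known \cite{HSZ}. With a single rational direction of deformation it vanishes on a sublattice of KK charges. Irrational ratios of parameters remove that sublattice, but infinitely many charges then come close to being unaffected, and one needs estimates that are uniform in the charges. Diophantine approximation plays a related role for KK spectra on flat tori \cite{Dienes}.

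\subsection{Outline}
Section \ref{geometry} presents the backgrounds. Section \ref{qft} identifies the KK charges in the field theory, derives the spin-two problem and proves eq.(\ref{main}). Section \ref{concl} concludes. Appendix \ref{appA} proves the inequalities on which the argument rests, and Appendix \ref{appB} bounds the curvature.

\section{Geometry}\label{geometry}

We set the $AdS$ radius $L$ to one. The field theory circle has radius $R=1/(3Q)$. In terms of the coordinates $(r,\phi)$ of \cite{CN}, let $y=r^2/Q^2\ge1$ and $\phi_0=\phi/R$. The seed is
\begin{align}
\dd s^2&=Q^2y\,\dd x_{1,2}^2+\frac{y\,\dd y^2}{4P}+\rho^2\dd\phi_0^2+\sum_{i=1}^3\left(\dd\mu_i^2+\mu_i^2D\phi_i^2\right),\label{seed}\\
F_5&=-2Q^3(1+\star)\Big[{\rm vol}_{1,2}\wedge\Big(\frac y3\,\dd y\wedge\dd\phi_0+\sum_i\mu_i\dd\mu_i\wedge D\phi_i\Big)\Big],\nonumber\\
P&=y^3-1,\qquad\rho^2=\frac{P}{9y^2},\qquad D\phi_i=\dd\phi_i-\tau\,\dd\phi_0,\qquad\tau=\frac{y-1}{3y},\nonumber
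\end{align}
with $\sum_i\mu_i^2=1$. The four angles $\phi_a$, $a=0,\dots,3$, have period $2\pi$, and the internal space is a smooth $\mathbb R^2\times S^5$. We write $\partial_a=\partial/\partial\phi_a$. A triple $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$.

\subsection{The general deformation}

Let $\Theta=\frac12\Theta^{ab}\partial_a\wedge\partial_b$, with $\Theta^{ab}$ constant, real and antisymmetric. We use the standard result of composing the TsT transformations on all pairs of circles \cite{Frolov,CO,Imeroni}. If a torus-invariant type IIB solution has only a metric $g$ and a five-form, then the string frame fields
\begin{equation}\label{tst}
\tilde g+B=(g^{-1}-\Theta)^{-1},\qquad e^{2\Phi}=G\equiv\frac1{\det(1-g\Theta)},\qquad e^{B}\wedge\tilde F=e^{\frac12\Theta^{ab}\iota_b\iota_a}F_5
\end{equation}
are again a solution. Here $\tilde F$ is the sum of the RR field strengths. The symmetric part of the first equation gives
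\begin{equation}\label{inverse}
\tilde g^{-1}=(g^{-1}+\Theta)\,g\,(g^{-1}-\Theta)=g^{-1}-\Theta g\Theta,\qquad e^{-2\Phi}\sqrt{-\tilde g}=\sqrt{-g}\,.
\end{equation}

The bivector $\Theta$ is smooth and purely internal. In an orthonormal frame it is a real antisymmetric matrix, so $\det(1-g\Theta)\ge1$. Hence the fields (\ref{tst}) are smooth and $e^\Phi\le1$. The equations of motion hold where the torus acts freely, and by continuity also where circles shrink. The D3 Page flux is that of the seed. Since $H_3(\mathbb R^2\times S^5)=0$, three-form fluxes impose no quantisation condition on $\Theta$.

\subsection{The supersymmetric deformations}

In a torus-invariant frame, the Killing spinors of the seed depend on the angles through $\exp[\pm\frac i2(\phi_1+\phi_2+\phi_3-\phi_0)]$ \cite{AR,KS}. They are therefore invariant under the three vectors
\begin{equation}
\xi_i=\partial_0+\partial_i\,.
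\end{equation}
This leads us to choose
\begin{equation}\label{susy}
\Theta=\sum_i\gamma_i\,\xi_j\wedge\xi_k=\partial_0\wedge w+\sum_i\gamma_i\,\partial_j\wedge\partial_k,\qquad w=\sum_iw_i\partial_i,\quad w_i=\gamma_j-\gamma_k\,.
\end{equation}
Every bivector in three dimensions is decomposable, so locally this is a single TsT along two real combinations of the $\xi_i$. A Killing spinor that is invariant under both directions of a TsT survives it \cite{KLMO,ORSY}. One of its two Majorana-Weyl components is rotated by $\sqrt G\,(1\pm\frac12\Theta^{MN}\Gamma_{MN})$, with a sign fixed by conventions. This rotation is globally smooth, so all four supercharges are preserved.

To write the solution explicitly, define
\begin{equation}
\sigma_0=\rho^2\dd\phi_0,\qquad\sigma_i=\mu_i^2D\phi_i,\qquad\beta_i(y)=\bar\gamma+\frac{\gamma_i-\bar\gamma}{y},\qquad\bar\gamma=\frac{\gamma_1+\gamma_2+\gamma_3}3\,.
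\end{equation}
Then $\Theta(\dd\phi_0,D\phi_i)=w_i$ and $\Theta(D\phi_j,D\phi_k)=\beta_i$. For a decomposable bivector, eq.(\ref{tst}) reduces to $\tilde g=g+G\,g\Theta g\Theta g$ and $B=G\,g\Theta g$. We obtain
\begin{align}
\dd\tilde s^2&=\dd s^2-G\Big[\rho^2\Big(\sum_iw_i\sigma_i\Big)^2+\sum_i\mu_i^2\big(\beta_k\sigma_j-\beta_j\sigma_k-w_i\sigma_0\big)^2\Big],\nonumber\\
B&=G\sum_i\big(w_i\,\sigma_0\wedge\sigma_i+\beta_i\,\sigma_j\wedge\sigma_k\big),\nonumber\\
e^{-2\Phi}&=G^{-1}=1+\rho^2\sum_iw_i^2\mu_i^2+\sum_i\beta_i^2\mu_j^2\mu_k^2\,,\label{sol}\\
\tilde F_3&=\sum_i\gamma_i\,\iota_{\xi_k}\iota_{\xi_j}F_5,\qquad\tilde F_5=F_5-B\wedge\tilde F_3\,.\nonumber
\end{align}

For equal $\gamma_i$ this is the beta deformation of \cite{CN}. For unequal $\gamma_i$, the sphere at the tip has the metric of Frolov's three-parameter deformation \cite{Frolov}, which by itself would break SUSY. The dipole term $\partial_0\wedge w$, of the type studied in \cite{BDGKR}, restores it. The dipole deformation of \cite{CN} has $\Theta\propto\partial_0\wedge(\partial_1+\partial_2+\partial_3)$ and lies outside the SUSY family.

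\section{Field theory and observables}\label{qft}

\subsection{Comments on the dual QFT}

Label a mode $e^{ip_a\phi_a}$ by $p=(n,J_1,J_2,J_3)$, and set
\begin{equation}
q_i=J_i+n,\qquad J=\sum_iJ_i,\qquad Z=\sum_iq_i=3n+J\,.
\end{equation}
The $q_i$ are the charges under $\xi_i$, and they commute with the supercharges. The momentum on the twisted circle is $QZ$, and the differences $q_i-q_j$ are the flavour charges. A state is KK-charged when $q\neq0$.

In the perturbative spectrum \cite{KS,CN}, the modes of the vector multiplet have $q=(l,l,l)$ with $l\in\mathbb Z$. Those of the $i$-th chiral multiplet have $q=e_i+(l,l,l)$, where $e_i$ is a unit vector. Each has mass $Q|Z|$. The only fields with $q=0$ are thus those of the massless 3d vector multiplet, and every KK-charged state is foreign to the 3d gauge theory.

According to the prescription of \cite{LM}, the dual of eq.(\ref{sol}) is defined by the product
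\begin{equation}
\Phi_A\star\Phi_B=\exp\Big[i\pi\frac{\alpha'}{L^2}\,\gamma\cdot(q_A\times q_B)\Big]\,\Phi_A\Phi_B\,.
\end{equation}
The massless multiplet has an ordinary product with every field. When the ratios of the $\gamma_i$ are irrational, it is the only multiplet with $q\times\gamma=0$. This picture motivates what follows, but the derivations use only supergravity.

\subsection{Observables}

\subsubsection{Wilson loops and entanglement entropy}

The deformation changes only the metric on the four-torus, which is orthogonal to the directions $(x^\mu,y,\mu_i)$. The $B$-field has both legs on the torus. The change in the string action is therefore quadratic in the derivatives of the $\phi_a$. Every string solution of the seed at constant $\phi_a$ remains a solution, with the same action. In particular, the quark-anti-quark potential of \cite{CN} and the tension $Q^2L^2/(2\pi\alpha')$ do not depend on $\Theta$. By eq.(\ref{inverse}), neither does the entanglement entropy functional of a torus-invariant surface.

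\subsubsection{Spin-two states}

Perturb the Minkowski metric by $h_{\mu\nu}(x)\psi$, where $h_{\mu\nu}$ is transverse and traceless, $\Box h_{\mu\nu}=M^2h_{\mu\nu}$, and $\psi$ is a function on the internal space. In any Poincar\'e-invariant warped solution this perturbation decouples from the others, and $h_{\mu\nu}\psi$ obeys the massless scalar equation of the Einstein frame metric \cite{CEHS,BE,DLT}. In string frame,
\begin{equation}
\partial_M\big(e^{-2\Phi}\sqrt{-\tilde g}\,\tilde g^{MN}\partial_N(h_{\mu\nu}\psi)\big)=0\,.
\end{equation}
Take $\psi$ with charges $p\in\mathbb Z^4$. By eq.(\ref{inverse}), this is the wave equation of the seed with an added potential $g(v,v)$, where
\begin{equation}
v=\sum_av_a\partial_a,\qquad v_a=\sum_b\Theta^{ab}p_b\,.
\end{equation}
For the SUSY family,
\begin{equation}\label{vsusy}
(v_1,v_2,v_3)=q\times\gamma,\qquad v_0=v_1+v_2+v_3\,.
\end{equation}

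Since $\sqrt{-g}\propto y$, the values of $m^2=M^2/Q^2$ are the eigenvalues of the quadratic form
\begin{equation}\label{form}
{\cal E}[\psi]=\int_1^\infty\!\dd y\int_{S^5}\Big\{4P|\partial_y\psi|^2+y|\nabla\psi|^2+\Big[\frac{9y^3}{P}(n+\tau J)^2+U\Big]|\psi|^2\Big\}
\end{equation}
with respect to the norm $\int\dd y\int_{S^5}|\psi|^2$. Here $\nabla$ is the gradient on the round sphere, and $U=y\,g(v,v)$ is
\begin{align}
U&=\frac{P}{9y}v_0^2+y\sum_i\mu_i^2(v_i-\tau v_0)^2\label{U1}\\
&=\sum_i\mu_i^2\Big[v_i^2+(y-1)\Big(v_i-\frac{v_0}3\Big)^2+\frac{y^2-1}{9}v_0^2\Big].\label{U2}
\end{align}
We impose the usual normalisable boundary condition, that is, we take the closure of ${\cal E}$ on smooth functions of compact support. Appendix \ref{appA} shows that the spectrum is discrete, and that its lowest level lies at $p=0$ and obeys
\begin{equation}\label{gap}
12\le M_0^2/Q^2\le66/5\,.
\end{equation}

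Under $\Theta\to s\Theta$ only $U$ changes, by a factor $s^2$. If $v=0$, the whole tower with charges $p$ is independent of $s$. If $v\ne0$, then $U>0$ almost everywhere, and the min-max principle makes every level of the tower strictly increasing in $s>0$. In particular, by eq.(\ref{vsusy}), the SUSY deformations leave every spin-two state with $q=0$ untouched.

This gives the test of \cite{GN,CN} an exact form for spin two, and shows what it misses. The marginal deformations of \cite{CN,HI} have $v=0$ for $p=(1,0,0,0)$, the first KK graviton on the circle. The dipole deformation of \cite{CN} has $v=0$ for $p=(0,1,-1,0)$. In these backgrounds $\MKK$ stays bounded however large the deformation is. The other solutions of \cite{CN,HI} involve a Minkowski direction and are not covered by eq.(\ref{tst}).

\subsubsection{Bounds on the masses}

Let $m(p)$ be the lowest value of $m$ at charges $p$. Write $\|v\|=\sum_{a=0}^3|v_a|$ and $\ell=\sum_i|J_i|$. Appendix \ref{appA} proves that, for every $\Theta$ and every $p$,
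\begin{align}
m(p)^2&\ge2\|v\|-9\,,\label{L1}\\
m(p)^2&\ge\sum_{a=0}^3|p_av_a|\,,\label{L2}\\
m(p)^2&\ge\max(\ell^2,Z^2)+\min_{i=1,2,3}v_i^2\,.\label{L3}
\end{align}
The first bound is the zero-point energy in the potential $U$. The second comes from the competition between $U$ and the centrifugal barriers. The third contains the BPS bound $M\ge Q|Z|$.

For $p=(0,0,0,1)$, antisymmetry of $\Theta$ forces $v_3=0$. With $\sigma=|v_1|+|v_2|$, the same appendix gives
\begin{equation}\label{UB}
m(0,0,0,1)^2\le2(\kappa+\sigma)+14+\frac{6\sigma+33}{\kappa}\qquad\text{for all }\kappa\ge|v_0|,\ \kappa>0\,.
\end{equation}

\subsubsection{The Kaluza-Klein gap}

We now study $\MKK=Q\min_{q\neq0}m(p)$. By eq.(\ref{L3}), the charges that can occur below a given mass form a finite set that does not depend on $\Theta$. By eq.(\ref{L1}), each of them with $v\ne0$ becomes heavy as $\Theta$ is scaled up. Hence $\MKK\to\infty$ along the ray $s\Theta$ if and only if $v\neq0$ for every KK-charged $p$.

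The rate of growth is limited. Let $\theta=\max|\Theta^{ab}|$ and take $\kappa=|v_0|+\sqrt{3\sigma+33/2}$ in eq.(\ref{UB}). Since $|v_0|\le\theta$ and $\sigma\le2\theta$, we get $m^2\le6\theta+14+4\sqrt{6\theta+17}$. Therefore every deformation (\ref{tst}) satisfies
\begin{equation}\label{ceiling}
\MKK\le Q\big(2+\sqrt{6\theta+17}\big).
\end{equation}

The SUSY family attains this power. Let $\gamma=s\hat\gamma$ with $0<\hat\gamma_1<\hat\gamma_2<\hat\gamma_3$. For $p=(0,0,0,1)$ we have $\sigma=\gamma_1+\gamma_2$ and $|v_0|=\gamma_2-\gamma_1$. The choice $\kappa=|v_0|$ in eq.(\ref{UB}) is the upper bound in eq.(\ref{main}).

The lower bound in eq.(\ref{main}) follows from eq.(\ref{L1}) whenever $\|v\|\ge2\gamma_2$. This covers all $q\ne0$ on a coordinate axis, because $q=l\,e_i$ gives $\|v\|=2|l|\max(\gamma_j,\gamma_k)$. It remains to treat the charges with
\begin{equation}\label{tube}
q\neq0,\qquad\|v\|<2\gamma_2\,.
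\end{equation}
They lie in a tube around the line $\mathbb R\hat\gamma$, and the tube does not depend on $s$. Set $q_0=0$, so that $|p_a|=|q_a-n|$ for all four values of $a$. Then eq.(\ref{L2}) and the triangle inequality give, for any $n$ and any $a\neq b$,
\begin{equation}\label{pair}
m(p)^2\ge|q_a-q_b|\,\min(|v_a|,|v_b|)\,.
\end{equation}
Note also that $v_0=v_1+v_2+v_3$ implies $|v_a|\le\|v\|/2$ for every $a$.

\paragraph{Generic directions.}
Assume that the ratios $\hat\gamma_i/\hat\gamma_j$ are irrational and that
\begin{equation}\label{dio}
|q|\,|q\times\hat\gamma|\to\infty\qquad\text{as }|q|\to\infty,\quad q\in\mathbb Z^3\,.
\end{equation}
Almost every direction has these properties. Indeed, the directions with $|q||q\times\hat\gamma|<K|\hat\gamma|$ cover a solid angle $O(K^2/|q|^4)$. This is summable over $q\neq0$, so the Borel-Cantelli lemma applies for each integer $K$.

Below, $c$ and $c'$ are positive constants that depend only on $\hat\gamma$. For large $|q|$ in the tube, the numbers $0,q_1,q_2,q_3$ differ pairwise by at least $c|q|$, because $0,\hat\gamma_1,\hat\gamma_2,\hat\gamma_3$ are distinct. The largest $|v_a|$ is at most $\|v\|/2$, so the second largest is at least $\|v\|/6$. Applying eq.(\ref{pair}) to these two components gives
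\begin{equation}
m(p)^2\ge c'\,s\,|q|\,|q\times\hat\gamma|\,.
\end{equation}
By eq.(\ref{dio}), this exceeds $4\gamma_2$ outside a finite set of $q$ that does not depend on $s$. No $q$ in that finite set lies on an axis, so irrationality makes $v_1,v_2,v_3$ all non-zero. Then eq.(\ref{L3}) gives $m^2\ge cs^2$, which exceeds $4\gamma_2$ for large $s$. This proves eq.(\ref{main}).

\paragraph{An explicit direction.}
For $\hat\gamma=(1,\sqrt2,20)$ we have
\begin{equation}
v_1=s(20q_2-\sqrt2\,q_3),\qquad v_2=s(q_3-20q_1),\qquad v_3=s(\sqrt2\,q_1-q_2)\,.
\end{equation}
In the tube (\ref{tube}) each $|v_a|<\sqrt2\,s$. As $v_2/s$ is an integer, $|v_2|\le s$. The relation $v_1+\sqrt2\,v_2+20v_3=0$ then gives $|v_3|<0.15\,s$. It also gives $|v_b|\ge|v_3|$ for at least one $b\in\{1,2\}$.

If $q_1=0$, the bound on $v_3$ forces $q_2=0$, and the bound on $v_1$ then forces $q_3=0$. So $q_1\ne0$, and consequently $|q_2|\le1.57|q_1|$ and $|q_3|\ge19|q_1|$. Since $2q_1^2-q_2^2$ is a non-zero integer,
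\begin{equation}
|v_3|=s\,\frac{|2q_1^2-q_2^2|}{|\sqrt2\,q_1+q_2|}\ge\frac{s}{3|q_1|},\qquad|q_3-q_b|\ge17.4\,|q_1|\,.
\end{equation}
Now eq.(\ref{pair}) gives $m^2\ge5.8\,s>4\gamma_2$. Hence eq.(\ref{main}) holds for all $s>0$, and in particular
\begin{equation}
4\sqrt2\,s-9\le\frac{\MKK^2}{Q^2}\le4\sqrt2\,s+49+\frac{80}{s}\,.
\end{equation}

Exact irrationality is needed only to follow a whole ray. At a given $s$ finitely many charges matter, and the bounds (\ref{L1})-(\ref{L3}) are continuous in $\gamma$. Nearby rational parameters therefore obey the same lower bound up to an arbitrarily small error.

\subsubsection{Three-charge solitons}

The smooth SUSY solitons of \cite{ANNOS} are labelled by three constants $b_i>0$. Trade their radial coordinate for $y=1+r^2-r_0^2$, and orient the $\phi_i$ so that the three gauge fields have the same sign. The metric becomes
\begin{align}
\dd s^2&=W^{\frac12}\Big[\dd x_{1,2}^2+\frac{\dd y^2}{4{\cal P}}+\frac{R^2{\cal P}}{h_1h_2h_3}\dd\phi_0^2\Big]
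+W^{-\frac12}\sum_ih_i\Big[\dd\mu_i^2+\mu_i^2(\dd\phi_i-\tau_i\dd\phi_0)^2\Big],\nonumber\\
h_i&=y-1+b_i,\qquad{\cal P}=h_1h_2h_3-b_1b_2b_3,\qquad W=\sum_i\mu_i^2h_jh_k,\label{three}\\
R&=\frac{\sqrt{b_1b_2b_3}}{b_1b_2+b_2b_3+b_3b_1},\qquad\tau_i=\frac{b_jb_k}{b_1b_2+b_2b_3+b_3b_1}\,\frac{y-1}{h_i}\,.\nonumber
\end{align}
For $b_i=1$ this is eq.(\ref{seed}) with $Q=1$. The only flux is $F_5$. The five-dimensional Killing spinors of \cite{ANNOS} have charge $\frac12$ under each gauge field and depend on the circle through $e^{-i\phi_0/2}$. They are again invariant under the $\xi_i$, so eqs.(\ref{tst}) and (\ref{susy}) give smooth solutions with four supercharges.

The ratios $h_i/y$, $W/y^2$ and ${\cal P}/P$ lie between positive constants. Moreover $|\tau_i-\tau|\le C(y-1)/y\le C'\rho$. Hence the internal metric and the warp factor $e^{2A}$ of eq.(\ref{three}) are bounded above and below by constant multiples of those of eq.(\ref{seed}). For either seed, the lowest $M^2$ at charges $p$ is the minimum of
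\begin{equation}
\frac{\int\sqrt{-g}\,\big(|\dd\psi|_g^2+g(v,v)|\psi|^2\big)}{\int\sqrt{-g}\,e^{-2A}|\psi|^2}\,,
\end{equation}
with the same vector $v$. It follows that
\begin{equation}
c\,m(p)^2\le M(p)^2\le C\,m(p)^2,
\end{equation}
with positive constants that depend on the $b_i$ but not on $p$ or $\Theta$. Along the directions found above, $\MKK$ thus lies between two multiples of $\sqrt s$ at large $s$, while the states with $q=0$ do not move. By eq.(\ref{ceiling}), this power is again optimal.

\subsection{Closing discussion}\label{closing}

Let us first discuss the range of validity. Appendix \ref{appB} shows that, for distinct $\hat\gamma_i$ and $s\ge1$, the Riemann tensor of eq.(\ref{sol}) is bounded by $Cs^2/L^2$ on the whole space. Since $L^2/\alpha'\sim\sqrt\lambda$, there is a window
\begin{equation}
1\ll s\ll\lambda^{1/4}
\end{equation}
in which the hierarchy is large and the curvature is small in string units. As in other dipole backgrounds, part of the torus becomes smaller than the string length in the far UV. However, $\tilde g\ge G\,g$ on the internal space and $yG\ge c/s^2$. We therefore estimate that a string wound on a loop of seed length $L$ has a mass of at least $\sqrt\lambda\,Q/s$ in order of magnitude, far above $\MKK$ in the window. Our lower bounds also hold unchanged with a Dirichlet cut-off at any $y$.

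The hierarchy has a price, which is the loss of the $AdS_5$ asymptotics through the dipole term. Within the family (\ref{tst}) such a term cannot be avoided: if all $\Theta^{0i}$ vanish, the tower $p=(1,0,0,0)$ is not lifted.

Finally, the result is not a complete decoupling of the 3d gauge theory. Neutral bound states of KK fields have $q=0$ and stay light. Also, $\Theta$ vanishes on the three circles $y=1$, $\mu_i=1$. These are fixed loci of isometries and so are totally geodesic. A classical massless particle orbiting one of them has $M=Q|J_i|$ for every $\Theta$. The gravitons with these charges are lifted by zero-point energy alone. For lower spins, couplings to the fluxes can cancel that energy, as happens for the protected operators ${\rm Tr}\,\Phi_i^{J}$ of the beta-deformed theory \cite{LM}. We expect such states to remain light, and we have proved nothing about the lower-spin spectrum.

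\section{Conclusions and open problems}\label{concl}

We placed the beta and dipole backgrounds of \cite{CN} in a six-parameter family, and wrote its three-parameter SUSY subfamily in closed form. For generic ordered positive parameters, every spin-two state with circle momentum or flavour charge becomes heavy, and the lightest has $\MKK\simeq2Q\sqrt{\gamma_2}$. The neutral spin-two glueballs and the confining string keep their masses and tension. In this sector, the expectation of \cite{GN} is thus realised as a parametric separation inside supergravity, with the largest power that these deformations allow.

Two problems seem natural:
\begin{itemize}
\item To compute the lower-spin spectrum, and to decide whether charges along the three axes $q\propto e_i$ are the only KK charges that remain light.
\item To extend the bounds to solitons built on toric Sasaki-Einstein spaces, starting with the $T^{1,1}$ case of \cite{Cas}.
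\end{itemize}

\appendix
\section{Details of the mass bounds}\label{appA}

It is enough to prove the lower bounds for smooth $\psi$ of compact support. We use the standard device of completing a square.

\subsection{The gap and the zero-point bound}

Let $\alpha(y)$ be real and smooth. Expanding $\int4P|\partial_y\psi+\alpha\psi|^2\dd y\ge0$ and using $P(1)=0$ gives
\begin{equation}\label{hardy}
\int4P|\partial_y\psi|^2\dd y\ge\int\big[(4P\alpha)'-4P\alpha^2\big]|\psi|^2\dd y\,.
\end{equation}
For $\alpha=1/y$ the bracket is $4y+8/y^2$. So ${\cal E}$ controls $\int y|\psi|^2$, and Rellich's theorem shows that the spectrum is discrete.

For $\alpha=2/(y+1)$ the bracket is $24(y^2+1)/(y+1)^2\ge12$. All terms of ${\cal E}$ after the first are non-negative, and they vanish on functions of $y$ alone, so the lowest level has $p=0$. The trial function $(y+1)^{-2}$ has radial energy $11/20$ and squared norm $1/24$. This proves eq.(\ref{gap}).

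Next take $\alpha=|v_0|/(6\sqrt y)$. Then $4P\alpha^2=Pv_0^2/(9y)$, and by the inequality of arithmetic and geometric means
\[
(4P\alpha)'=\tfrac13|v_0|\big(5y^{3/2}+y^{-3/2}\big)\ge2|v_0|y\,.
\]
Therefore
\begin{equation}\label{rad}
\int\Big(4P|\partial_y\psi|^2+\frac{Pv_0^2}{9y}|\psi|^2\Big)\dd y\ge2|v_0|\int y|\psi|^2\dd y\,.
\end{equation}

On the sphere, let $X=\sum_ic_i\mu_i^2$ with constants $c_i\ge0$. One has
\begin{equation}\label{ids}
\tfrac14|\nabla X|^2=\sum_ic_i^2\mu_i^2-X^2,\qquad\tfrac12\Delta X=2\sum_ic_i-6X\,.
\end{equation}
Expanding $\int|\nabla\psi+\frac12\psi\nabla X|^2\ge0$ and using $X^2-6X\ge-9$ gives
\begin{equation}\label{ang}
\int_{S^5}\Big(|\nabla\psi|^2+\sum_ic_i^2\mu_i^2|\psi|^2\Big)\ge\Big(2\sum_ic_i-9\Big)\int_{S^5}|\psi|^2\,.
\end{equation}
At each $y$ choose $c_i=|v_i-\tau v_0|$. With $\sigma=\sum_{i=1}^3|v_i|$, we have $y\sum_ic_i\ge y\sigma-(y-1)|v_0|$. Inserting eqs.(\ref{U1}), (\ref{rad}) and (\ref{ang}) in eq.(\ref{form}), we find
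\begin{equation}
{\cal E}[\psi]\ge\int\dd y\int_{S^5}\big[2|v_0|+y(2\sigma-9)\big]|\psi|^2\,.
\end{equation}
If $2\sigma\ge9$, this gives eq.(\ref{L1}) because $y\ge1$. If $2\sigma<9$, eq.(\ref{rad}) alone gives $m^2\ge2|v_0|>2\|v\|-9$.

\subsection{The centrifugal bounds}

Since $|\nabla\psi|^2\ge\sum_iJ_i^2|\psi|^2/\mu_i^2$, we have $m(p)^2\ge\inf V$, where
\begin{equation}
V=\frac{9y^3}{P}(n+\tau J)^2+y\sum_i\frac{J_i^2}{\mu_i^2}+U\,.
\end{equation}
The Cauchy-Schwarz inequality gives $\sum_iJ_i^2/\mu_i^2\ge\ell^2\ge J^2$. From $3y(n+\tau J)=Zy-J$ we get the identity
\begin{equation}
\frac{9y^3}{P}(n+\tau J)^2+yJ^2=Z^2+\frac{(Jy^2-Z)^2}{P}\,.
\end{equation}
Thus $V-U\ge\max(\ell^2,Z^2)$. By eq.(\ref{U2}), $U\ge\min_iv_i^2$. This proves eq.(\ref{L3}).

Now pair each centrifugal term with the corresponding term of eq.(\ref{U1}):
\begin{equation}
V\ge2y\Big(|n+\tau J||v_0|+\sum_i|J_i||v_i-\tau v_0|\Big).
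\end{equation}
A different pairing, together with $P\ge4(y-1)^2$, gives
\begin{equation}
V\ge y\ell^2+\frac{Pv_0^2}{9y}\ge\frac23\sqrt P\,\ell|v_0|\ge4y\tau\,\ell|v_0|\,.
\end{equation}
By the triangle inequality,
\begin{equation}
\sum_a|p_av_a|\le|n+\tau J||v_0|+\sum_i|J_i||v_i-\tau v_0|+2\tau\ell|v_0|\le\frac V{2y}+\frac V{2y}\le V\,.
\end{equation}
This proves eq.(\ref{L2}).

\subsection{The upper bound}

Let $p=(0,0,0,1)$, so that $v_3=0$. Put $z=y-1$ and $\eta=3/\kappa$, and use the trial function
\begin{equation}
\psi=e^{-z/(2\eta)}\,Y,\qquad Y=\mu_3e^{i\phi_3}e^{-X/2},\qquad X=|v_1|\mu_1^2+|v_2|\mu_2^2\,.
\end{equation}
Averages with weight $|\psi|^2$ factorise into radial and angular parts, and $\langle z^l\rangle=l!\,\eta^l$.

From eq.(\ref{ids}) and $\nabla\log\mu_3\cdot\nabla X=-2X$ we get
\begin{equation}
\Big(-\Delta+\sum_iv_i^2\mu_i^2\Big)Y=\big(5+2\sigma-8X+X^2\big)Y\,.
\end{equation}
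In the variables $t_i=\mu_i^2$, the angular weight is $t_3e^{-X}\dd t_1\dd t_2$ on a triangle, with $t_3=1-t_1-t_2$. The vector field $(t_1,t_2)\,Xt_3e^{-X}$ has no flux through the boundary. Its divergence is $(3X-X^2)t_3e^{-X}-(t_1+t_2)Xe^{-X}$. Hence $\langle X^2\rangle\le3\langle X\rangle$, and the expectation value of the angular operator above is at most $5+2\sigma-5\langle X\rangle$.

Expanding eq.(\ref{U2}) gives
\begin{equation}
U\le y\sum_iv_i^2\mu_i^2+\frac23z|v_0|X+\frac{z(z+3)}9v_0^2\,.
\end{equation}
The radial kinetic term contributes $\langle P\rangle/\eta^2=3/\eta+6+6\eta$. The centrifugal term is $yz^2/P\le1$. Altogether,
\begin{equation}
m^2\le\frac3\eta+7+6\eta+(1+\eta)\big(5+2\sigma-5\langle X\rangle\big)+\frac23\eta|v_0|\langle X\rangle+\frac{2\eta^2+3\eta}{9}v_0^2\,.
\end{equation}
Since $\eta|v_0|\le3$, the terms in $\langle X\rangle$ have a non-positive sum, and the last term is at most $2+\kappa$. What remains is eq.(\ref{UB}).

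\section{Curvature of the deformed backgrounds}\label{appB}

Fix distinct $\hat\gamma_i$ and let $s\ge1$. Constants depend only on $\hat\gamma$, and norms refer to orthonormal frames adapted to the warped product. In this appendix $\nabla$ is the Levi-Civita connection of the seed.

We can write $\Theta=u\wedge w$ with $u=\sum_iu_i\xi_i$, where $(u_i)=(w\times\gamma)/\sum_iw_i^2$ does not depend on $s$. The seed has bounded curvature. From eq.(\ref{seed}), $u$ and $\nabla u$ are $O(\sqrt y)$, while $w$ and $\nabla w$ are $O(s)$. The same holds for their second derivatives, which for a Killing vector are given by the curvature acting on it. Since no $w_i$ vanishes and $\rho^2\ge(y-1)/9$, eq.(\ref{sol}) gives
\begin{equation}\label{Gy}
G\,y\le C\,.
\end{equation}

By eq.(\ref{inverse}), the map $N=1+\Theta g$ sends $g$-orthonormal frames to $\tilde g$-orthonormal frames. Explicitly, $NX=X+g(w,X)u-g(u,X)w$. For torus-invariant vector fields $X,Y$, the field $NX$ acts as $X$ on invariant functions, and
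\begin{equation}
[NX,NY]=N\big([X,Y]+T(X,Y)\big),\qquad T=G(1-\Theta g)\big(\dd w^\flat\otimes u-\dd u^\flat\otimes w\big).
\end{equation}
We used that $N^{-1}=G(1-\Theta g)$ on the span of $u$ and $w$. The operator norm of $1-\Theta g$ is $G^{-1/2}$, and $|\nabla G|\le CG^{3/2}s\sqrt y$. With eq.(\ref{Gy}), this gives $|T|\le Cs$ and $|\nabla T|\le Cs^2$.

Koszul's formula now gives $\tilde\nabla_{NX}NY=N(\nabla_XY+K(X,Y))$, where $K$ is a fixed linear combination of index permutations of $T$. For a third invariant field $E$ it follows that
\begin{equation}\label{riem}
N^{-1}\tilde R(NX,NY)NE=R(X,Y)E-\nabla_{T(X,Y)}E+O\big(|\nabla T|+|T|^2\big).
\end{equation}
To bound the second term, write $T=\omega_1\otimes u+\omega_2\otimes w$, with
\begin{equation}
\omega_1=G\big[(1-u\cdot w)\,\dd w^\flat+|w|^2\dd u^\flat\big],\qquad\omega_2=G\big[|u|^2\dd w^\flat-(1+u\cdot w)\,\dd u^\flat\big].
\end{equation}
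Here $|\omega_1|\le CGs^2\sqrt y$ and $|\omega_2|\le CGsy$. As $E$ commutes with $u$ and $w$,
\[
\nabla_{T(X,Y)}E=\omega_1(X,Y)\nabla_Eu+\omega_2(X,Y)\nabla_Ew=O(Gys^2).
\]
Every term in eq.(\ref{riem}) is therefore $O(s^2)$. Invariant frames exist locally wherever the torus acts freely, and the bound extends to the remaining points by continuity.

\end{document}
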